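\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\Forb}{Forb}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\N}{\mathbb N}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\keep}{\mathsf{keep}}

\title[Joint embedding with two forbidden subgraphs]{Joint Embedding Is Undecidable for Graph Classes with Two Forbidden Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

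\begin{document}

\begin{abstract}
While developing the model theory of graphs with forbidden subgraphs, Cherlin, Shelah, and Shi raised the problem of recognizing which finite sets of forbidden subgraphs give a class with the joint embedding property. Braunfeld showed that the analogous problem for forbidden \emph{induced} subgraphs is undecidable, and later asked about the original one. We prove that it is undecidable, even when only two subgraphs are forbidden. Two is optimal, as there is a simple criterion for one forbidden subgraph. We also prove that recognizing amalgamation bases is undecidable with a single connected forbidden subgraph.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and a graph \emph{contains} $F$ if it has a subgraph, not necessarily induced, isomorphic to $F$. Otherwise it is \emph{$F$-free}. Given a finite set $\CC$ of graphs, the \emph{monotone class} $\Forb(\CC)$ consists of the graphs containing no member of $\CC$. A class has the \emph{joint embedding property (JEP)} if any two of its members embed as induced subgraphs in a common member.

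Cherlin, Shelah, and Shi proved that the universal theory of graphs omitting $\CC$ always has a model companion, which is complete exactly when the JEP holds \cite[\S 1]{CSS}. The JEP is also necessary for the existence of a countable universal graph. It is automatic when the members of $\CC$ are connected, and their paper concentrates on that case. They observe, however, that connectedness is not necessary, and leave open whether the sets $\CC$ giving the JEP can be recognized \cite[after Example 6]{CSS}. Braunfeld posed this as a decision problem in \cite[Question 2]{BraJEP}.

\begin{question}\label{q:main}
Can one decide, from a finite set $\CC$ of graphs, whether $\Forb(\CC)$ has the JEP?
\end{question}

For the larger family of classes given by finitely many forbidden induced subgraphs, the JEP was shown to be undecidable in Braunfeld's thesis \cite[Chapter 9]{Thesis}, see also \cite{BraJEP}. Undecidability has since been proven for 3-dimensional permutation classes \cite{Bra3} and for universal Horn classes \cite{BRS}. In the other direction, Carter gave an algorithm for classes of bounded clique-width \cite{Carter}. The undecidability proofs all use constraints that force new relations to hold between the two structures being embedded. In a monotone class, edges between the two graphs can always be deleted, so this mechanism is unavailable. Nevertheless, the answer to Question \ref{q:main} is negative. We write $2C$ for the disjoint union of two copies of $C$.

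\begin{theorem}\label{thm:main}
It is undecidable, given connected graphs $F$ and $C$, whether $\Forb(F,2C)$ has the JEP. More precisely, this problem is $\Pi^0_1$-complete, and no algorithm separates the following two cases.
\begin{enumerate}
\item[(a)] $\Forb(F,2C)$ has the JEP.
\item[(b)] $\Forb(F,2C)$ has an infinite set of members, no two of which are contained in a common member.
\end{enumerate}
\end{theorem}

Thus completeness of the model companion is undecidable. By (b), it makes no difference if the JEP is defined using subgraphs in place of induced subgraphs, and it is also undecidable whether the class is a finite union of classes with the JEP. Since forbidding a subgraph amounts to forbidding finitely many induced subgraphs, Theorem \ref{thm:main} implies the undecidability of the JEP proven in \cite{Thesis}.

With one forbidden subgraph the JEP is decidable (Proposition \ref{prop:one}), so the number of constraints in Theorem \ref{thm:main} is optimal. Over a base, however, one constraint is enough. Call $L\in\Forb(F)$ an \emph{amalgamation base} if any two $F$-free graphs having $L$ as an induced subgraph embed as induced subgraphs in a third, by embeddings agreeing on $L$.

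\begin{theorem}\label{thm:base}
It is undecidable, given a connected graph $F$ and an $F$-free graph $L$, whether $L$ is an amalgamation base for $\Forb(F)$.
\end{theorem}

Our starting point is the key idea of \cite[Chapter 9]{Thesis}. There, grid vertices are attached to pairs of vertices on a path, and constraints of bounded size give a unique position to whatever can be reached from an origin. A requirement imposed at the origins of two graphs then propagates between them, while the unreachable parts do no harm. We propagate \emph{identifications of vertices} instead of edges. Identification leaves no room for guessing a tiling, so we replace tilings of $\N^2$ by the walks in $\N^2$ made by a two-counter machine. The proof has three steps.

\begin{enumerate}
\item Encode each run of the machine in a rooted graph, and choose constraints at the root so that two graphs encoding conflicting runs cannot be jointly embedded.
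\item Show that conflicting runs are the only obstruction to joint embedding.
\item Pack all the constraints into one connected graph $F$, and construct a graph $C$ that activates each of them at a designated vertex. Forbidding $2C$ makes this vertex unique, so it can serve as the root.
\end{enumerate}

We take from \cite{Thesis} also the use of canonical models, and of an antichain of 2-connected graphs for coding. Relational structures had earlier been coded by forbidden subgraphs in \cite{CS}. That forbidden subgraphs force identifications is the phenomenon of algebraic closure studied in \cite{CSS}. Protecting a vertex by surrounding it with an almost complete copy of a forbidden graph is also a familiar device, used for example in \cite{PT}. We are not aware of a precedent for using it, as in the third step, to simulate many constraints by one.

\section{Rooted Graphs and the Canonical Models}

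\subsection{Counter Machines}

A \emph{machine} consists of a finite set of states, an initial state $q_0$, and a finite set of \emph{moves} $\mu=(q,e_1,e_2,q')$, where $q,q'$ are states and $e_1,e_2\in\{\inc,\dec,\zero,\keep\}$. A \emph{configuration} is a triple $(q,n_1,n_2)$ with $q$ a state and $n_1,n_2\in\N$. The move $\mu$ \emph{applies} to a configuration with state $q$ provided $n_j>0$ whenever $e_j=\dec$, and $n_j=0$ whenever $e_j=\zero$. It changes the state to $q'$, adds $1$ to $n_j$ if $e_j=\inc$, subtracts $1$ if $e_j=\dec$, and otherwise leaves $n_j$ alone.

A \emph{run} is a finite sequence of configurations that begins with $(q_0,0,0)$ and proceeds by moves. We also allow the empty run. Two runs are \emph{compatible} if one is an initial segment of the other. A machine is \emph{deterministic} if at most one move applies to each configuration.

\begin{fact}[Minsky {\cite[Chapter 14]{Minsky}}]\label{fact:minsky}
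The following problem is $\Sigma^0_1$-complete: given a deterministic machine and a state $h$ from which there are no moves, determine whether some run reaches $h$.
\end{fact}

Until Section \ref{sec:finish}, we fix a machine $M$, which need not be deterministic.

\subsection{Coding Relations}

A \emph{rooted graph} is a graph with a distinguished vertex, always denoted $p$. A \emph{rooted copy} of $A$ in $B$ is an injective homomorphism from $A$ to $B$ preserving the root.

We use a binary symbol $R_0$, and a 6-ary symbol $R_\mu$ for each move $\mu$. Assign distinct integers $n(R)\geq 15$ to these symbols. The \emph{$n$-wheel} consists of a cycle $v_0v_1\dots v_{n-1}$, its \emph{rim}, and a \emph{hub} adjacent to all the $v_i$.

\begin{definition}
Let $R$ be a symbol of arity $r$, and let $y_1,\dots,y_r$ be vertices other than $p$, not necessarily distinct. A \emph{gadget} for $R(y_1,\dots,y_r)$ consists of $p$, the $y_j$, an $n(R)$-wheel disjoint from these vertices, and the edges
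\[ pv_0,\qquad py_j,\qquad y_jv_{2j}\qquad (1\leq j\leq r). \]
We say $R(y_1,\dots,y_r)$ \emph{holds} in a rooted graph if some subgraph with the same root is such a gadget.
\end{definition}

A gadget is 2-connected, since it is built from a wheel by adding ears, beginning with $v_0py_1v_2$. The relations that hold are preserved by rooted copies.

\subsection{The Canonical Models}

Let $\sigma=((q_i,a_i,b_i))_{i\leq k}$ be a nonempty run. The \emph{canonical model} $A_\sigma$ has a root $p$, vertices $g_0,\dots,g_k$, and a vertex $o_n$ for each counter value $n$ appearing in $\sigma$. For each $i<k$, choose a move $\mu_i$ leading from configuration $i$ to configuration $i+1$. We add gadgets, each with a new wheel, for
\[ R_0(g_0,o_0)\qquad\text{and}\qquad R_{\mu_i}(g_i,o_{a_i},o_{b_i},g_{i+1},o_{a_{i+1}},o_{b_{i+1}})\quad (i<k). \]

\begin{lemma}\label{lem:canonical}
The graph $A_\sigma$ is $K_4$-free, its root lies in no triangle, and the relations just listed are the only ones holding in it.
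\end{lemma}

\begin{proof}
The neighborhoods of $p$, of each $g_i$, and of each $o_n$ are independent sets, and no edge joins two of the added wheels. Thus every triangle lies in an added wheel, which gives the first two statements.

Consider any gadget in $A_\sigma$. Its wheel is connected and has every vertex in a triangle, so it lies within one added wheel, say an $n$-wheel. The hubs coincide by degree, and then so do the rims, as a cycle contains no other cycle. So the two gadgets are for the same symbol. They agree on $v_0$, the only neighbor of $p$ in the wheel. They also agree on the direction of the rim, as $v_{n-2}$ has no neighbor outside the wheel. Finally, $y_j$ is the only neighbor of $v_{2j}$ outside the wheel.
\end{proof}

\section{Constraints}

The constraints are most easily stated using the following vocabulary.

\begin{definition}\label{def:statements}
In a rooted graph, the following \emph{basic statements} are true, and no others.
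\begin{itemize}
\item If $R_0(g,x)$ holds, then $g$ is \emph{initial}, $x$ is an \emph{origin}, and $g$ \emph{carries} $(q_0,x,x)$.
\item Suppose $R_\mu(g,x_1,x_2,g',x_1',x_2')$ holds, where $\mu=(q,e_1,e_2,q')$. Then $g\Rightarrow g'$, $g$ carries $(q,x_1,x_2)$, and $g'$ carries $(q',x_1',x_2')$. Furthermore, $x_j\to x_j'$ if $e_j=\inc$, $x_j'\to x_j$ if $e_j=\dec$, and $x_j$ is an origin if $e_j=\zero$.
\item If $g$ carries $(q,x_1,x_2)$, then $g$ is a \emph{grid vertex} and $x_1,x_2$ are \emph{path vertices}.
\end{itemize}
\end{definition}

Thus a single gadget supplies a step $g\Rightarrow g'$ together with everything needed to justify it. This will prevent two incomplete steps, in different graphs, from combining into a new one.

\begin{definition}\label{def:legal}
A rooted graph is \emph{legal} if it satisfies the following constraints.
\begin{enumerate}
\item The root lies in no triangle.
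\item If $R_\mu(g,x_1,x_2,g',x_1',x_2')$ holds and $\mu$ has $e_j\in\{\zero,\keep\}$, then $x_j=x_j'$.
\item No vertex is both a grid vertex and a path vertex.
\item There is at most one origin, and it has no $\to$-predecessor. Every vertex has at most one $\to$-successor and at most one $\to$-predecessor.
\item There is at most one initial vertex, and it has no $\Rightarrow$-predecessor. Every vertex has at most one $\Rightarrow$-successor and at most one $\Rightarrow$-predecessor.
\item Every vertex carries at most one triple.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:canonical}, the canonical models are legal.

\begin{lemma}\label{lem:finite}
From $M$ one can compute connected rooted graphs $H_1,\dots,H_m$, with $m\geq1$, such that a rooted graph is legal iff it has no rooted copy of any $H_i$. Each $H_i$ has at least three vertices, and has no cut vertex except possibly its root.
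\end{lemma}

\begin{proof}
A violation of a constraint is preserved by rooted copies, and a violation of (2)--(6) is witnessed by at most two gadgets. So we take the rooted triangle, together with all illegal rooted graphs that are a union of at most two gadgets. These gadgets share their root, and may overlap arbitrarily elsewhere. Such graphs have bounded order, and so can be listed. After deleting a vertex other than $p$, what remains of each gadget is connected and contains $p$, which gives the statement about cut vertices.
\end{proof}

\section{The Proof for Rooted Graphs}

A rooted graph $D$ is a \emph{star amalgam} of $A$ and $B$ if these are induced subgraphs of $D$ with the same root, they cover $D$, no edge joins $A\setminus B$ to $B\setminus A$, and every vertex of $A\cap B$ other than $p$ is adjacent to $p$. We call $A$ and $B$ the \emph{factors}. Every clique of $D$ lies in a factor, as does every connected subgraph disjoint from $A\cap B$.

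This section is devoted to the following proposition.

\begin{proposition}\label{prop:rooted}
One can assign a run $\rho(A)$ to each legal rooted graph $A$ so that the following hold, for all legal $A$ and $B$.
\begin{enumerate}
\item[(i)] $\rho(A_\sigma)=\sigma$ for each nonempty run $\sigma$.
\item[(ii)] If there is a rooted copy of $A$ in $B$, then $\rho(A)$ is an initial segment of $\rho(B)$.
\item[(iii)] If $\rho(A)$ and $\rho(B)$ are compatible, then $A$ and $B$ have a legal star amalgam.
\end{enumerate}
\end{proposition}

\subsection{An Informal Proof}

A legal graph may have many pieces that look locally like computations, including ones that begin at unreachable configurations or whose counters lie on cycles. We ignore these, and follow only the chain of grid vertices leaving the initial vertex. Its counters start at the origin, so it records a true run. If two graphs sit inside a legal graph, their origins and initial vertices coincide, and uniqueness of successors then identifies the two chains step by step. Conversely, when the runs are compatible, we make just these identifications and keep everything else apart.

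\subsection{From a Graph to a Run}

Let $A$ be legal. Let $o_0$ be its origin and $o_{n+1}$ the $\to$-successor of $o_n$, for as long as these exist. Likewise, let $g_0$ be its initial vertex and $g_{i+1}$ the $\Rightarrow$-successor of $g_i$. We call these vertices \emph{anchored}, and refer to $o_n$ and $g_i$ as their \emph{names}.

No vertex has two names. For if $o_n=o_{n'}$ with $n<n'$, then taking predecessors $n$ times gives $o_0=o_{n'-n}$, so the origin has a predecessor, contrary to (4). The same argument applies to the $g_i$ by (5), and $o_n\neq g_i$ by (3).

\begin{lemma}\label{lem:run}
Each $g_i$ carries a triple of the form $(q_i,o_{a_i},o_{b_i})$, and the configurations $(q_i,a_i,b_i)$ form a run.
\end{lemma}

\begin{proof}
If $g_0$ exists, then $R_0(g_0,x)$ holds for some $x$. So $x=o_0$, and $g_0$ carries $(q_0,o_0,o_0)$.

Suppose $g_i$ carries $(q,o_{n_1},o_{n_2})$ and $g_{i+1}$ exists. Then some $R_\mu(g_i,x_1,x_2,g_{i+1},x_1',x_2')$ holds. By (6), $\mu$ has the form $(q,e_1,e_2,q')$, and $x_j=o_{n_j}$. If $e_j=\inc$, then $x_j'=o_{n_j+1}$. If $e_j=\dec$, then $x_j'\to o_{n_j}$, so (4) gives $n_j>0$ and $x_j'=o_{n_j-1}$. In the other two cases $x_j'=x_j$ by (2), and if $e_j=\zero$ then $x_j$ is the origin, so $n_j=0$. Thus $\mu$ applies to $(q,n_1,n_2)$, and $g_{i+1}$ carries the result.
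\end{proof}

Let $\rho(A)$ be this run, which is empty if $A$ has no initial vertex. In $A_\sigma$, the names agree with the notation used to construct it, since each positive counter value is first reached by an increment. This gives (i). A rooted copy preserves basic statements, hence also names and the triples carried, which gives (ii).

\subsection{From Compatible Runs to a Joint Embedding}

\begin{proof}[Proof of Proposition \ref{prop:rooted}(iii)]
Form $D$ from the disjoint union of $A$ and $B$ by identifying the roots, and identifying anchored vertices that have the same name. Let $S$ be the set of identified vertices other than $p$. In each factor, the vertices of $S$ are adjacent to $p$, and so are pairwise non-adjacent by (1). Thus both factors are induced subgraphs of $D$, and $D$ is a star amalgam. As every triangle lies in a factor, $D$ satisfies (1).

\begin{claim}
Every gadget in $D$ lies in a factor.
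\end{claim}

\begin{claimproof}
Consider a gadget for $R(y_1,\dots,y_r)$, with wheel $W$. As $S$ is independent, $W\setminus S$ contains the hub or is the whole rim, so it is connected. It is disjoint from $A\cap B=S\cup\{p\}$, so we may assume it lies in $A\setminus B$. Then $W\subseteq A$. For $1\leq j\leq r$ we have $v_{2j}\notin S$, as otherwise $p,y_j,v_{2j}$ would be a triangle. So $y_j$ has a neighbor in $A\setminus B$, and therefore lies in $A$. As $A$ is induced, it contains the gadget.
\end{claimproof}

By the claim, $D$ satisfies (2), and every basic statement true in $D$ is true in a factor. A violation of (3)--(6) must then consist of one basic statement from each factor. An origin of $A$ and an origin of $B$ have been identified, and the same goes for initial vertices. In every remaining case, the two statements concern a common vertex $v$. Then $v\in S$, so $v$ has the same name in both factors.

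For (3), this name determines whether $v$ is a path vertex or a grid vertex in either factor. For (4), $v$ is a path vertex, so its name is some $o_n$. Its successors in the two factors are both named $o_{n+1}$, and so have been identified. Likewise, its predecessors are both named $o_{n-1}$. If $v$ is the origin of one factor, then $n=0$, and $v$ has no predecessor in the other. The argument for (5) is the same. For (6), $v$ is named $g_i$ for some $i$. The runs $\rho(A)$ and $\rho(B)$ agree at position $i$, so by Lemma \ref{lem:run} the triples carried by $v$ in the two factors have been identified.
\end{proof}

\section{Moving to Two Forbidden Subgraphs}

We now remove the root, and replace $H_1,\dots,H_m$ by a single graph $F$. The graph $F$ will contain all the $H_i$, so forbidding it would seem much weaker than forbidding each of them. To make up the difference, we attach to the root a clique that is slightly too small to contain $F$, but can supply all of $F$ apart from any one $H_i$.

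Two further features of $F$ keep it from appearing in an amalgam by accident. A leaf prevents anything else from being attached to the clique. A long path ending in $K_4$ keeps all other dense parts of the graph away from the vertices we identify.

\subsection{The Graphs $F$ and $C$}

Take $H_1,\dots,H_m$ from Lemma \ref{lem:finite}. Let $d=m+2$ and $\ell=\max(4,|H_1|,\dots,|H_m|)$.

\begin{definition}
The graph $F$ is built from a clique $Q=\{c_0,c_1,\dots,c_m,w,w'\}$, of order $d+1\geq 4$, as follows.
\begin{enumerate}
\item For $1\leq i\leq m$, attach a copy of $H_i$, identifying its root with $c_i$.
\item Attach a path $u_0u_1\dots u_\ell$ with $u_0=c_0$, and add three vertices forming a $K_4$ with $u_\ell$.
\item Add a vertex $y$ adjacent to $w$ and $w'$, and a vertex $z$ adjacent only to $w$.
\end{enumerate}
\end{definition}

The cut vertices of $F$ are $c_1,\dots,c_m$, $w$, and $u_0,\dots,u_\ell$. Let $N=|F|$, and note $N\geq d+10$.

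\begin{definition}
Given a rooted graph $A$, let $\widehat A$ be obtained by adding a disjoint clique $K$ of order $N-2$, and joining $p$ to exactly $d$ of its vertices. Let $L$ be the graph induced on $K\cup\{p\}$. Let $C$ consist of $L$ and one more vertex, adjacent only to $p$.
\end{definition}

We will use the following two observations.
\begin{enumerate}
\item[(O1)] If $X$ is a proper subset of $V(F)$ and $v\in X$ has at most $d$ neighbors in $X$, then there is an injective homomorphism from $F[X]$ to $L$ sending $v$ to $p$.
\item[(O2)] In each of $F$ and $C$, every vertex is within distance $\ell-1$ of a vertex lying in a $K_4$.
\end{enumerate}

\begin{lemma}\label{lem:sealed}
Let $G$ be an $F$-free graph with $L$ as a subgraph. Suppose that $L$ is induced in $G$, or that $p$ has a neighbor outside $L$. Then $G=\widehat A$, where $A=G-K$ with root $p$.
\end{lemma}

\begin{proof}
Suppose $v\in K$ has a neighbor $v'$ outside $L$. Send $w$ to $v$, $z$ to $v'$, and $u_2$ to $p$. As $d\geq3$, we may send $u_1$ and $u_3$ to neighbors of $p$ in $K\setminus\{v\}$. Sending the remaining $N-5$ vertices of $F$ to the remaining $N-5$ vertices of $K$ gives a copy of $F$. So no vertex of $K$ has a neighbor outside $L$.

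It remains to show that $L$ is induced when $p$ has a neighbor $p'$ outside $L$. If it is not, then $p$ has at least $d+1$ neighbors in $K$. The vertex $w$ has exactly $d+1$ neighbors other than $z$. So we obtain a copy of $F$ by sending $w$ to $p$, $z$ to $p'$, and the other $N-2$ vertices into $K$, with neighbors of $w$ going to neighbors of $p$.
\end{proof}

\subsection{Transfer}

A rooted graph is \emph{thin} if it is $F$-free and no vertex within distance $\ell$ of its root lies in a $K_4$.

\begin{lemma}\label{lem:transfer}
The graph $\widehat A$ is $F$-free iff $A$ is legal and thin.
\end{lemma}

\begin{proof}
Suppose $\widehat A$ is $F$-free. Then so is $A$. If $A$ has a rooted copy of $H_i$, then (O1), with $v=c_i$, places the rest of $F$ in $L$, giving a copy of $F$. So $A$ is legal. Now suppose some $K_4$ in $A$ is at distance $j\leq\ell$ from $p$. A shortest path from $p$ to it meets it only in the last vertex. This gives a rooted copy in $A$ of the path $u_{\ell-j}\dots u_\ell$ together with its $K_4$, rooted at $u_{\ell-j}$. The vertex $u_{\ell-j}$ has $1$ or $d$ neighbors in the rest of $F$, so (O1) again completes a copy of $F$. So $A$ is thin.

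Conversely, suppose $A$ is legal and thin, and consider a copy of $F$ in $\widehat A$. It does not lie in $A$, which is $F$-free, nor in $L$, which has $N-1$ vertices. As $p$ separates $K$ from $A-p$, it is the image of a cut vertex $c$ of $F$. Each component of $F-c$ lies in $K$ or in $A-p$, and at least one lies in $A-p$.

Suppose $c=u_j$. Each of the two components of $F-c$, taken together with $c$, contains a $K_4$ at distance at most $\ell$ from $c$. This contradicts thinness.

So $c$ is $w$, or is $c_i$ for some $i\geq 1$. Let $Y$ be the component of $F-c$ containing $Q\setminus\{c\}$. As $p$ lies in no $K_4$ of $A$, the component $Y$ lies in $K$. If $c=w$, then $Y$ contains $d+1$ neighbors of $c$, while $p$ has only $d$ neighbors in $K$. If $c=c_i$, then $Y$ contains $d$ neighbors of $c$, which occupy all the neighbors of $p$ in $K$. Every other component of $F-c$ contains a neighbor of $c$, and so lies in $A-p$. This gives a rooted copy of $H_i$ in $A$, contradicting legality.
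\end{proof}

\begin{lemma}\label{lem:unique}
Suppose $A$ is thin and its root is not isolated. Then $\widehat A$ is $2C$-free iff $A$ is $C$-free. In that case, every copy of $C$ in $\widehat A$ has $K$ as its clique of order $N-2$.
\end{lemma}

\begin{proof}
Let $C_0$ be the copy of $C$ formed by $L$ and a neighbor of $p$ in $A$. Consider any copy $C'$ of $C$ in $\widehat A$, and let $K'$ be its clique of order $N-2$. Then $K'$ lies in $L$ or in $A$. In the first case $K'=K$, as $p$ has only $d<N-3$ neighbors in $K$. In the second case, $K'$ is at distance greater than $\ell\geq4$ from $p$. As every vertex of $C'$ is within distance $2$ of $K'$, the copy $C'$ then lies in $A$ and is disjoint from $C_0$.

If $A$ contains $C$, the second case occurs, and $\widehat A$ contains $2C$. Otherwise only the first case occurs, and any two copies of $C$ meet.
\end{proof}

\begin{lemma}\label{lem:thin}
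Let $D$ be a star amalgam of thin rooted graphs $A$ and $B$. Then $D$ is thin. If $A$ and $B$ are $C$-free, then so is $D$.
\end{lemma}

\begin{proof}
Given a path in $D$ from $p$ to a vertex of $A$, consider its last vertex in $A\cap B$. This is $p$ or a neighbor of $p$, and from there on the path stays in $A$. So distances from $p$ are the same in $A$ as in $D$, and likewise for $B$. Since every $K_4$ lies in a factor, no vertex within distance $\ell$ of $p$ lies in a $K_4$ of $D$.

By (O2), a copy of $F$ or $C$ in $D$ now has no vertex within distance $1$ of $p$. So it is disjoint from $A\cap B$, and, being connected, lies in a factor.
\end{proof}

Let $\GG_M=\Forb(F,2C)$. The graphs $F$, $C$, and $L$ are computable from $M$.

\begin{proposition}\label{prop:main}\leavevmode
\begin{enumerate}
\item[(i)] If any two runs of $M$ are compatible, then $\GG_M$ has the JEP, and $L$ is an amalgamation base for $\Forb(F)$.
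\item[(ii)] If $\sigma$ and $\tau$ are incompatible runs, then $\widehat{A_\sigma},\widehat{A_\tau}\in\GG_M$. No member of $\GG_M$ contains both, and they have no $F$-free amalgam over $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $G,G'\in\GG_M$. If one of them is $C$-free, then their disjoint union is in $\GG_M$, as $F$ and $C$ are connected. Otherwise, Lemma \ref{lem:sealed} gives $G=\widehat A$ and $G'=\widehat B$, where the roots of $A$ and $B$ are not isolated. By Lemmas \ref{lem:transfer} and \ref{lem:unique}, $A$ and $B$ are legal, thin, and $C$-free. Proposition \ref{prop:rooted}(iii) provides a legal star amalgam $D$, which is thin and $C$-free by Lemma \ref{lem:thin}. By Lemmas \ref{lem:transfer} and \ref{lem:unique} again, $\widehat D\in\GG_M$. It has $G$ and $G'$ as induced subgraphs.

The graph $L$ is $F$-free, as it has $N-1$ vertices. By Lemmas \ref{lem:sealed} and \ref{lem:transfer}, two $F$-free graphs with $L$ as an induced subgraph have the form $\widehat A$ and $\widehat B$, with $A$ and $B$ legal and thin. Taking $D$ as before, $\widehat D$ is an $F$-free amalgam over $L$.

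(ii) Incompatible runs are nonempty. The canonical models are legal and $K_4$-free, hence thin and $C$-free. So $\widehat{A_\sigma},\widehat{A_\tau}\in\GG_M$ by Lemmas \ref{lem:transfer} and \ref{lem:unique}.

Suppose $G\in\GG_M$ contains both. Then $G$ contains $C$, so as in (i), $G=\widehat A$ with $A$ legal, thin, and $C$-free. By Lemma \ref{lem:unique}, the embedding of $\widehat{A_\sigma}$ maps its clique $K$ onto that of $\widehat A$. It then sends the root to $p$, the only other vertex with a neighbor in $K$. So there is a rooted copy of $A_\sigma$ in $A$, and similarly of $A_\tau$. By Proposition \ref{prop:rooted}, both $\sigma$ and $\tau$ are initial segments of $\rho(A)$, which is a contradiction.

An $F$-free amalgam over $L$ would also have the form $\widehat A$ with $A$ legal, by Lemmas \ref{lem:sealed} and \ref{lem:transfer}. As the embeddings fix $L$, they would again give rooted copies of $A_\sigma$ and $A_\tau$ in $A$.
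\end{proof}

\subsection{Undecidability}\label{sec:finish}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:base}]
Take a deterministic machine and a state $h$ as in Fact \ref{fact:minsky}. Form $M$ by adding a new state $h'$ and the moves $(h,\keep,\keep,h)$ and $(h,\keep,\keep,h')$.

If $h$ is never reached, then the new moves are never used, so any two runs of $M$ are compatible. By Proposition \ref{prop:main}(i), $\GG_M$ has the JEP and $L$ is an amalgamation base.

If $h$ is reached, let $\sigma_k$ be the run that reaches $h$, remains there for $k$ further moves, and then passes to $h'$. These runs are pairwise incompatible. By Proposition \ref{prop:main}(ii), the graphs $\widehat{A_{\sigma_k}}$ witness case (b) of Theorem \ref{thm:main}, and $L$ is not an amalgamation base.

Thus both problems are $\Pi^0_1$-hard, and cases (a) and (b) cannot be separated by an algorithm. Finally, if two members $G,G'$ of a monotone class can be jointly embedded, then this can be done in a member with at most $|G|+|G'|$ vertices. So the JEP is a $\Pi^0_1$ condition.
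\end{proof}

\section{One Forbidden Subgraph}

We now check that Theorem \ref{thm:main} cannot be improved to a single constraint. If $F$ has $n\geq 1$ vertices and no edges, then $\Forb(F)$ consists of all graphs of order less than $n$, and has the JEP iff $n\leq2$. The next proposition covers the remaining cases.

\begin{proposition}\label{prop:one}
Let $F$ be a graph with at least one edge. Then $\Forb(F)$ has the JEP iff $F$ is connected.
\end{proposition}

\begin{proof}
If $F$ is connected, we may take disjoint unions. So suppose $F$ is disconnected, of order $n$. Let $X$ be a component with the most edges, let $k$ be the number of components isomorphic to $X$, and let $F'$ be the union of the other components, possibly empty. By the choice of $X$, the graph $F'$ is $X$-free. Also $n-|X|\geq k$. For $k=1$ this holds as $F$ is disconnected, and otherwise $n-|X|\geq2(k-1)\geq k$.

Fix $v\in X$. A \emph{bouquet} consists of $n$ copies of $X$, disjoint except that they share $v$, its \emph{center}. Let $A=K_{n-1}$, and let $B$ be the disjoint union of $k-1$ bouquets and $n$ copies of $F'$. Every copy of $X$ in $B$ passes through a center, so $B$ does not have $k$ disjoint copies. Thus $A$ and $B$ are $F$-free.

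Suppose a graph contains both. As $|A|=n-1$, some copy of $F'$ in $B$ is disjoint from $A$, and each bouquet has a copy of $X$ meeting $A$ at most in the center. At least $n-k\geq|X|$ vertices of $A$ are not centers, and these supply one more copy of $X$. Together, these form a copy of $F$.
\end{proof}

\section{Questions}

A class with one forbidden induced subgraph always has the JEP, since that graph or its complement is connected. Although $\GG_M$ has only two forbidden subgraphs, describing it by forbidden induced subgraphs takes many more.

\begin{question}
Is the JEP decidable for graph classes with two forbidden induced subgraphs?
\end{question}

Our canonical models have vertices of large degree, both at the root and at counter values that the machine visits often.

\begin{question}
Is the JEP decidable for $\Forb(\CC)$ when $\CC$ includes a star, so that the class has bounded degree?
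\end{question}

\end{document}
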